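\documentclass[12pt]{article}

\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}

\def\Dbar{\leavevmode\lower.6ex\hbox to 0pt{\hskip-.23ex \accent"16\hss}D}
\def\Djo{{\Dbar}okovi{\'c}}
\def\bZ{\mathbf{Z}}
\def\bF{\mathbf{F}}
\def\qi{\mathbf{i}}
\def\qj{\mathbf{j}}
\def\qk{\mathbf{k}}

\begin{document}

\begin{center}
{\bf\LARGE A Converse to the Compression Theorem for Periodic
Complementary Sequences and Applications\par}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent {\Djo} and Kotsireas proved that compression preserves
periodic complementarity. We prove a converse. Any $t\ge2$ integer
sequences, not all zero, whose periodic autocorrelations cancel at every
nonzero shift are, up to a common scalar, the compressions of $t$
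complementary $\{\pm1\}$-arrays over a finite abelian group. We determine
when the compression can be taken along a $2$-group, and we also treat
nonzero autocorrelation constants. It follows that for a finite abelian
group $G$ there is a periodic Golay pair over $G\times H$, for some abelian
$2$-group $H$, if and only if $|G|$ is a sum of two squares. The same
construction shows that for every odd $m$ and all sufficiently large $s$
there is a nonabelian Hadamard difference set with parameters
$(4u^2,2u^2-u,u^2-u)$, $u=2^sm$. We also give a product theorem which
yields new lengths of ordinary periodic Golay pairs.
\end{abstract}

\section{Introduction}

Let $K$ be a finite group. An {\em array} over $K$ is a function
$K\to\bZ$, and it is {\em binary} if its values are $\pm1$. The arrays
over the cyclic group $\bZ_v$ are the integer sequences of length $v$.

\begin{definition}
Arrays $A_1,\ldots,A_t$ over $K$ are {\em complementary} if
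$\sum_i\sum_{g\in K}A_i(sg)A_i(g)$ has the same value $\alpha$ for all
$s\ne1$ in $K$. The collection is {\em flat} if $\alpha=0$.
\end{definition}

Binary complementary arrays are equivalent to supplementary difference
sets (SDS), the base blocks being the positions of the entries $-1$. Flat
binary collections include several classical objects. For $t=1$ they are
the Hadamard (or Menon) difference sets, for $t=2$ the periodic Golay
pairs, and for $t=4$ the Goethals--Seidel quadruples.

The main theorem of {\Djo} and Kotsireas \cite[Theorem 3]{DK} says that
complementary sequences remain complementary when they are summed over the
cosets of a subgroup. They extended it to finite abelian groups in
\cite{DKab}. This gives a necessary condition on the compressed sequences,
and whether a given candidate lifts to a binary collection is usually
decided by computer \cite{DK,LKB}. The closest lifting theorems that we
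know are those of Wu and Peng \cite{WP}. They realize all admissible
compressions to length $2$ of periodic Golay pairs of length $g$, $34g$
and $50g$, where $g=2^a10^b26^c$, and more generally of length $2pg$ when
$p$ is an odd prime for which a pair of length $2p$ exists.

In this paper we show that, up to scaling, the necessary condition is
sufficient in the class of abelian groups (Theorems \ref{thm:main} and
\ref{thm:converse}). The number $t\ge2$ of arrays is preserved, and their
length and entries are arbitrary. We give two applications.

The first concerns periodic Golay pairs. The order of an abelian group
carrying such a pair must be a sum of two squares. In cyclic groups this is
not sufficient \cite{AX}, and the known lengths are the products of a
number $2^a10^b26^c$ with $1$ or with one of finitely many lengths found by
computer \cite{DKnew,DK72,LKB,WP}. A noncyclic example of order $18$ is
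given in \cite{DKab}. We prove (Corollary \ref{cor:pairs}) that the
condition becomes sufficient for {\em every} abelian group after
multiplication by a suitable $2$-group.

The second concerns Hadamard difference sets, which have parameters
$(4u^2,2u^2-u,u^2-u)$. The abelian constructions culminating in \cite{Chen}
give $u=2^a3^br^2$, see also \cite{MX}. Smith \cite{Smith} found a
nonabelian example with $u=5$. Products of these examples never have
$u=2^sp$ with $p\ge7$ prime. We obtain $u=2^sm$ for every odd $m$ and all
large $s$ (Theorem \ref{thm:hds}). Asymptotic existence was proved for
Hadamard matrices by Seberry \cite{Seb}, and for cocyclic Hadamard matrices
by de Launey and Smith \cite{dLS}. To our knowledge it was not known for
Hadamard difference sets.

Our $2$-groups are very large and not cyclic, so these results do not
decide small cases, such as the parameter set $(49;21,4;9)$ left open in
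\cite{DK}. For cyclic groups we prove a separate product theorem
(Theorem \ref{thm:cyclic}).

\section{Compression in the group ring}

We identify an array $A$ with $\sum_g A(g)g\in\bZ[K]$, and we write $K$
also for the sum of all group elements. Put $A^*=\sum_g A(g)g^{-1}$ and
$N(A)=AA^*$. Complementarity means that
\begin{equation}\label{eq:compl}
\sum_{i=1}^t N(A_i)=\beta+\alpha K
\end{equation}
for some integers $\alpha,\beta$. If $K$ is abelian, an equivalent
condition is that $\sum_i|\chi(A_i)|^2=\beta$ for all nontrivial characters
$\chi$. As in \cite{DK}, we call $\beta$ the {\em PSD-constant}. The
collection is flat when this equality holds for the trivial character too.
For a flat collection we call the constant $\sum_iN(A_i)$ its
{\em weight}. A flat binary collection has weight $t|K|$.

If $K=G\times H$, the {\em $H$-compression} of $A$ is the array
$A^H(g)=\sum_{h\in H}A(gh)$ over $G$. The map $A\mapsto A^H$ is a ring
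homomorphism commuting with $*$. Applying it to (\ref{eq:compl}) gives the
compression theorem.

\begin{theorem}[\cite{DK,DKab}]\label{thm:DK}
If $A_1,\ldots,A_t$ are complementary arrays over the abelian group
$G\times H$, then $A_1^H,\ldots,A_t^H$ are complementary with the same
PSD-constant. If the $A_i$ are flat, then the $A_i^H$ are flat with the
same weight.
\end{theorem}

Throughout, a {\em power of $2$} is a number $2^s$ with $s\in\bZ$, and a
number is {\em dyadic} if it lies in $\bZ[1/2]$.

\section{Binary functions with prescribed spectra}\label{sec:spectra}

For a real function $f$ on $V=\bF_2^n$ we set
$$
\hat f(\ell)=2^{-n}\sum_{\xi\in V}f(\xi)(-1)^{\ell\cdot\xi},
\quad \ell\in V.
$$
If $f$ is binary then $\sum_\ell\hat f(\ell)^2=1$ by Parseval's identity.
We call $f$ {\em balanced} if $\hat f(0)=0$. Adding dummy variables does
not change the nonzero Fourier coefficients.

In this section $e_0,e_1,e_2,e_3$ are fixed nonnegative integers and $e_0$
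is a power of $2$.

\begin{definition}
A {\em coloured function} is a binary function $f$ together with a
{\em colour} $j\in\{0,1,2,3\}$ for each $\ell\ne0$ with $\hat f(\ell)\ne0$,
such that $|\hat f(\ell)|$ is $e_j$ times a power of $2$. The {\em energy}
$E_j(f,\ell)$ is $\hat f(\ell)^2$ if $\ell$ has colour $j$, and $0$
otherwise. We put $E_j(f)=\sum_{\ell\ne0}E_j(f,\ell)$.
\end{definition}

Note that $E_j(f)$ is $e_j^2$ times a dyadic number, and that the colour
$j$ does not occur if $e_j=0$.

\begin{lemma}\label{le:tree}
Let $\varepsilon>0$. The following coloured functions exist, in a suitable
number of variables.
\begin{itemize}
\item[(a)] For each dyadic $\mu\in[-1,1]$, a function $h$ using only the
colour $0$, with $\hat h(0)=\mu$ and $|\hat h(\ell)|\le\varepsilon$ for all
$\ell\ne0$.
\item[(b)] For each $j\ge1$ with $e_j>0$, balanced functions $f$ and $f'$
using only the colours $0$ and $j$, such that $E_j(f)>1-\varepsilon$ and
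$E_j(f')$ is $e_j^2$ times a power of $2$.
\end{itemize}
\end{lemma}

\begin{proof}
We use the standard Fourier expansion of a decision tree, cf.\
\cite[Chapter 3]{OD}. Take a finite rooted tree in which each internal node
$\nu$ has two children, its own variable $\xi_\nu$, and a real
{\em step} $\delta_\nu$. The root has a {\em value} $\mu$. From a node $\nu$
of value $y$, the variable $\xi_\nu$ directs us to a child of value
$y+(-1)^{\xi_\nu}\delta_\nu$. The value of the leaf reached is
$$
\mu+\sum_\nu\delta_\nu(-1)^{\xi_\nu}
\prod_{\nu'}\frac{1\pm(-1)^{\xi_{\nu'}}}{2},
$$
where $\nu'$ runs over the proper ancestors of $\nu$ and the signs describe
the path to $\nu$. If $\nu$ has depth $d$, its term is a combination of
$2^d$ nontrivial characters with coefficients $\pm2^{-d}\delta_\nu$. In
each of them $\xi_\nu$ is the deepest variable, so different nodes
contribute different characters. The squares of the coefficients
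contributed by $\nu$ have sum $2^{-d}\delta_\nu^2$.

A leaf with a dyadic value $y\in[-1,1]$ can be {\em rounded} as follows. If
$y$ has exact denominator $2^s$ with $s\ge1$, take a step $2^{-s}$. The two
new values lie in $[-1,1]$ and have smaller denominators. Repeat this until
the values are integers, and at a value $0$ take a step $1$. All leaves now
have value $\pm1$. The characters contributed by rounding get colour $0$.

For (a), start with root value $\mu$ and $s$ levels of zero steps, where
$2^{-s}\le\varepsilon$, and then round all leaves.

For (b), let $\delta<1$ be $e_j$ times a power of $2$ and let $T\ge1$.
Start with root value $0$, and take a step $\delta$ at each node of depth
less than $T$ whose value has modulus at most $1-\delta$. The characters
contributed by these nodes get colour $j$. Then round all leaves, and call
the resulting function $f$. For a uniformly random input, let $L$ be the
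number of steps taken before rounding and $S$ the value reached at that
time. The expansion above, applied before rounding, gives
$$
E_j(f)=\delta^2\,\mathbb{E}L=\mathbb{E}S^2\le1.
$$
Hence $L=T$ has probability at most $1/(T\delta^2)$. If $L<T$ then
$|S|>1-\delta$. Thus $E_j(f)\ge(1-\delta)^2(1-1/(T\delta^2))$, which
exceeds $1-\varepsilon$ if we choose first $\delta$ small and then $T$
large. For $f'$ take $T=1$, so that $E_j(f')=\delta^2$.
\end{proof}

A {\em mixture} is a finite list of coloured functions with nonnegative
dyadic {\em masses}. Its energies are the corresponding weighted sums of
the energies of its members.

\begin{lemma}\label{le:mix}
Let $a_1,a_2,a_3$ be positive dyadic numbers with
$\sum_{j=1}^3a_je_j^2<1$. There is a mixture of balanced functions, of
total mass less than $1$, with $E_j=a_je_j^2$ for $j=1,2,3$.
\end{lemma}

\begin{proof}
Choose $\varepsilon>0$ with $\sum_ja_je_j^2<1-\varepsilon$. For each
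$j\ge1$ with $e_j>0$ take $f$ and $f'$ from Lemma \ref{le:tree}(b). Give
$f$ a dyadic mass slightly below $a_je_j^2/E_j(f)$. The missing energy of
colour $j$ is $e_j^2$ times a small positive dyadic number, so it is
supplied exactly by $f'$ with a small dyadic mass. The masses of the
functions $f$ add up to at most $\sum_ja_je_j^2/(1-\varepsilon)<1$, and
those of the functions $f'$ can be made arbitrarily small.
\end{proof}

Next we rescale and move the Fourier coefficients of a binary function
independently of each other. Let $W=\bF_2^q$ with $q\ge n$. The elements of
$W\times W$ will be called {\em cells}, and the sets $W\times\{a\}$
{\em rows}. For $0\le2r\le q$, a {\em block} of size $4^r$ is a subset of a
row obtained by fixing the last $q-2r$ coordinates of the first component.
We put $Z=(W\times W)^V$, so that an element $\zeta\in Z$ consists of one
cell $\zeta_\ell$ for each $\ell\in V$.

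The proof of the next lemma uses the Maiorana--McFarland bent functions in
the vectorial form of Nyberg \cite{Nyb}. For other compositions of binary
functions with vectorial ones see \cite{HPW}.

\begin{lemma}\label{le:spread}
Let a block $S_\ell$ be given for each $\ell\in V$. To each binary function
$f$ on $V$ one can associate a binary function $F$ on $V\times Z$ such that
$$
\hat F(\ell,\zeta)=
\begin{cases}
\pm\,2^{-q(2^n-1)}\,|S_\ell|^{-1/2}\,\hat f(\ell),
 & \zeta_\ell\in S_\ell,\\
0, & \zeta_\ell\notin S_\ell.
\end{cases}
$$
The signs depend on $\ell$, $\zeta$ and the blocks, but not on $f$.
\end{lemma}

\begin{proof}
Let $\Phi:W\times W\to V$ be the multiplication of the field of order $2^q$
followed by a linear surjection onto $V$. For $\ell\ne0$ the bilinear form
$\ell\cdot\Phi$ is nondegenerate. If $S_\ell$ has size $4^r$ and contains
the cell $(b,a)$, define
$$
\phi_\ell(x,y)=(-1)^{x_1x_2+\cdots+x_{2r-1}x_{2r}+b\cdot x+a\cdot y},
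\quad x,y\in W.
$$
Then $\hat\phi_\ell$ equals $\pm2^{-r}$ on $S_\ell$ and vanishes elsewhere.
For $\xi\in V$ and $z\in Z$ put
$$
F(\xi,z)=f\Big(\xi+\sum_{k\in V}\Phi(z_k)\Big)
\prod_{k\in V}(-1)^{k\cdot\Phi(z_k)}\phi_k(z_k).
$$
This function is binary. By expanding $f$ we obtain
$$
F(\xi,z)=\sum_{\ell\in V}\hat f(\ell)(-1)^{\ell\cdot\xi}
\prod_{k\in V}(-1)^{(k+\ell)\cdot\Phi(z_k)}\phi_k(z_k).
$$
The factors of the last product involve disjoint sets of variables, so
their Fourier transforms multiply. The factor with $k=\ell$ is $\phi_\ell$.
For $k\ne\ell$, every Fourier coefficient of
$(-1)^{(k+\ell)\cdot\Phi(x,y)}\phi_k(x,y)$ is $\pm2^{-q}$, because the sum
over $y$ vanishes for all but exactly one $x$. None of these factors
depends on $f$.
\end{proof}

\section{Distribution of the energy}\label{sec:energy}

We fix a finite abelian group $G$, an integer $t\ge1$, and a flat
collection $C=(C_1,\ldots,C_t)$ over $G$ of weight $w$, such that
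\begin{equation}\label{eq:kappa}
\kappa=\frac{w}{t|G|}\quad\mbox{is a power of 2.}
\end{equation}
After replacing $C$ by $2C$ we may assume that
\begin{equation}\label{eq:four}
w=e_0^2+e_1^2+e_2^2+e_3^2
\end{equation}
with $e_0,\ldots,e_3$ as in Section \ref{sec:spectra}. Indeed, write the
original weight as $4^sw'$ with $4\nmid w'$. By the three-square theorem,
$4w'-1$ is a sum of three squares if $w'$ is odd, and $w'-1$ is one if $w'$
is even.

We are going to construct binary arrays whose partial Fourier transform, at
each character of a large central subgroup, is proportional either to a
copy of $C$ or to a configuration of the four entries $\pm e_j$. Parseval's
identity forces these configurations to spread their energy evenly over the
positions, and all proportions must be dyadic. We arrange this first.

Let $X=\{1,\ldots,t\}\times G$. Put $C'=(C_2,C_1)$ if $t=2$, and $C'=C$
otherwise. For $x=(i,g)\in X$ we write
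$$
c_x=C_i(g),\quad c'_x=C'_i(g),\quad \gamma_x=(c_x^2+{c'_x}^2)/2.
$$

\begin{definition}
A {\em placement} is a triple $(x,x',I)$ with $x,x'\in X$ and $I$ a
$2$-subset of $\{0,1,2,3\}$. If $t\ge2$, we require that $x$ and $x'$ have
different first components. The placement {\em sends} the colours in $I$ to
$x$ and the other two colours to $x'$.
\end{definition}

For a real function $P$ on the set of placements, let $M_{x,j}(P)$ be the
sum of its values on the placements which send $j$ to $x$.

\begin{lemma}\label{le:balance}
There are dyadic-valued functions $P$ and $D$ on the set of placements such
that $P$ is strictly positive with sum $1$, $D$ has sum $0$, and for all
$x\in X$
$$
\sum_{j=0}^3M_{x,j}(P)e_j^2=\kappa,\qquad
M_{x,0}(D)e_0^2=\kappa-\gamma_x,\qquad
M_{x,j}(D)=0\quad(j\ge1).
$$
\end{lemma}

\begin{proof}
By a {\em class} we mean one of the sets $\{i\}\times G$ if $t=2$, and the
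whole set $X$ otherwise. If $x$ and $y$ lie in the same class, there is
$z\in X$ such that $(x,z,I)$ and $(y,z,I)$ are placements for all $I$. Let
$\Delta_I$ be the indicator function of the first minus that of the second.
The function
$$
\tfrac12\left(\Delta_{\{0,1\}}+\Delta_{\{0,2\}}-\Delta_{\{1,2\}}\right)
$$
has sum $0$. For $x\ne y$ it has $M_{x,0}=1$ and $M_{y,0}=-1$, and all its
other sums $M$ vanish. As $e_0$ is a power of $2$, we deduce the following.

\begin{itemize}
\item[$(*)$] If a dyadic vector $(b_x)_{x\in X}$ has sum $0$ on each class,
there is a dyadic function with sum $0$ such that $M_{x,0}e_0^2=b_x$ and
$M_{x,j}=0$ for all $x$ and all $j\ge1$.
\end{itemize}

The constant vector $\kappa$ and the vector $(\gamma_x)$ both have sum
$w/2$ on each class if $t=2$, and sum $w$ otherwise. So $(*)$ gives $D$.

Apart from positivity, the conditions on $P$ form a linear system with
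rational coefficients. Let $P'$ be the average of the indicator functions
of two placements $(x,x',I)$ and $(x',x,I)$. By (\ref{eq:four}), the vector
$(\sum_jM_{y,j}(P')e_j^2)_{y\in X}$ has the same class sums as the constant
vector $\kappa$. By $(*)$ we can correct $P'$ to a dyadic solution of the
system. The homogeneous system has a basis of integer solutions, so the
dyadic solutions are dense among the real ones. The uniform distribution
has $M_{x,j}=1/|X|$ and is therefore a strictly positive real solution. Any
dyadic solution close enough to it will serve as $P$.
\end{proof}

For nonzero $\ell\in V=\bF_2^n$, put $P_\ell=P+2^{1-n}D$ if the first
coordinate of $\ell$ is $1$, and $P_\ell=P$ otherwise. For large $n$ each
$P_\ell$ is a dyadic probability distribution. With $\theta=2^{-n}/\kappa$,
which is a power of $2$, Lemma \ref{le:balance} gives
\begin{equation}\label{eq:total}
\theta\Big(\gamma_x+\sum_{\ell\ne0}\sum_{j=0}^3M_{x,j}(P_\ell)e_j^2\Big)
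=1,\quad x\in X.
\end{equation}
Fix an integer $a\ge0$ with $|c_x|\le2^a$ for all $x$.

\begin{proposition}\label{pr:supply}
For all sufficiently large $n$ there are a set $Y$ whose size is a power of
$2$, disjoint subsets $Y_0,Y_0'\subseteq Y$, each of size
$\theta4^a|Y|/2$, and coloured functions $f_{x,y}$ on $V$
$(x\in X,\ y\in Y)$ with the following properties.
\begin{itemize}
\item[(i)] $\sum_{y\in Y}E_j(f_{x,y},\ell)=|Y|\,\theta M_{x,j}(P_\ell)e_j^2$
for all $x$, all $j$ and all $\ell\ne0$.
\item[(ii)] $\hat f_{x,y}(0)$ equals $2^{-a}c_x$ for $y\in Y_0$, equals
$2^{-a}c'_x$ for $y\in Y_0'$, and is $0$ for all other $y$.
\item[(iii)] If $y\in Y_0\cup Y_0'$ and $\ell\ne0$, then
$\hat f_{x,y}(\ell)\ne0$ for at most one $x$.
\end{itemize}
\end{proposition}

\begin{proof}
For each $x$ apply Lemma \ref{le:mix} with $a_j=M_{x,j}(P)/\kappa$. This is
allowed by Lemma \ref{le:balance}, since $M_{x,0}(P)>0$. Let $1-s_x$ be the
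total mass of the resulting mixture, so that $s_x>0$. By Parseval's
identity its energy of colour $0$ is $M_{x,0}(P)e_0^2/\kappa-s_x$.

Choose $\varepsilon>0$ with $4^a\varepsilon^2/\kappa\le s_x/2$ for all $x$.
Let $h_x$ and $h'_x$ be given by Lemma \ref{le:tree}(a) for
$\mu=2^{-a}c_x$ and $\mu=2^{-a}c'_x$. We use disjoint sets of variables for
different $x$. Nothing chosen so far depends on $n$. Now let $n$ be so
large that all these functions can be regarded as functions on $V$, all
$P_\ell$ are nonnegative, and
$2^{1-n}|\kappa-\gamma_x|/\kappa\le s_x/2$ for all $x$.

Fix $x$. The multiplicative group of the field of order $2^n$ provides
$2^n-1$ invertible matrices $L$ whose transposes act regularly on
$V\setminus\{0\}$. Replace each member $f$ of the mixture by all the
functions $f\circ L$, each with $2^{-n}$ times the mass of $f$ and with the
transported colouring. At every $\ell\ne0$ the new mixture has energy
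$$
\theta M_{x,j}(P)e_j^2\quad(j\ge1),\qquad
\theta M_{x,0}(P)e_0^2-2^{-n}s_x\quad(j=0).
$$
Add $h_x$ and $h'_x$, each with mass $\theta4^a/2$. At each $\ell\ne0$ this
raises only the energy of colour $0$, and by at most
$\theta4^a\varepsilon^2\le2^{-n}s_x/2$.

Our target at $\ell$ is $\theta M_{x,j}(P_\ell)e_j^2$. It is already met
for $j\ge1$, because $M_{x,j}(D)=0$. For $j=0$ the target is at least
$\theta M_{x,0}(P)e_0^2-2^{-n}s_x/2$, so the missing energy is a nonnegative
dyadic number. We add the function $(-1)^{\ell\cdot\xi}$, with colour $0$
and with this number as its mass.

All targets are now met. The weighted sum of the squared coefficients at
$\ell=0$ is $\theta\gamma_x$. By Parseval's identity and (\ref{eq:total}),
the total mass is $1$. Let $|Y|$ be a power of $2$ which clears the
denominators of all masses, for all $x$, and list each function $|Y|$ times
its mass. For every $x$ we index the copies of $h_x$ by the same set $Y_0$,
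and those of $h'_x$ by the same set $Y_0'$. This gives (i) and (ii), and
(iii) follows from the disjointness of the variables.
\end{proof}

By repeating the lists, $|Y|$ can be replaced by any larger power of $2$
without introducing new functions.

\section{Decompression of arrays}\label{sec:decomp}

We keep the notation of Section \ref{sec:energy} and fix $n$ as in
Proposition \ref{pr:supply}. All groups that carry arrays are written
multiplicatively. We define a $2$-group $Q$ and a group $\Gamma$ as follows.
\begin{itemize}
\item If $t\ge2$, then $Q=\bZ_4^n$ and $\Gamma=G\times Q$.
\item If $t=1$, then $Q=Q_8^n$ and $\Gamma=G\rtimes Q$. Here $Q_8$ is the
quaternion group, and in each factor $\qi$ centralizes $G$ while $\qj$ and
$\qk$ act on $G$ by inversion.
\end{itemize}
In both cases the squares in $Q$ form a central subgroup of $\Gamma$, which
we identify with $V$ coordinatewise. Put $R=Q/V$. The elements of
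$X\times R$ will be called {\em sites}.

For each $\ell\ne0$ choose a coordinate in which $\ell$ has the entry $1$.
In the corresponding factor of $Q$ define
$$
(u_0,u_1,u_2,u_3)=
\begin{cases}
(1,u,1,u),\ \mbox{where $u$ generates $\bZ_4$}, & t\ge2,\\
(1,\qi,\qj,\qk), & t=1.
\end{cases}
$$
Let $\pi=(x,x',I)$ be a placement and let $\rho\in R$. The
{\em $\ell$-pattern} $(\pi,\rho)$ puts the two colours in $I$ at the sites
$(x,u_0\rho)$ and $(x,u_1\rho)$, and the other two at $(x',u_2\rho)$ and
$(x',u_3\rho)$, each pair in increasing order. These four sites are
distinct.

The next proof ends by concatenating functions with disjoint spectra. This
is a classical device, which also underlies the building blocks of Davis
and Jedwab \cite{DJ}.

\begin{proposition}\label{pr:assemble}
There are an elementary abelian $2$-group $E$, a power of $2$ denoted by
$\Lambda$, and binary functions $F_{x,\sigma}$ on $U=V\times E$, one for
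each site $(x,\sigma)$, with the following property. Let $\psi$ be a
character of $U$ whose restriction to $V$ is $(-1)^{\ell\cdot\xi}$.
\begin{itemize}
\item[(a)] If $\ell\ne0$, there is an $\ell$-pattern such that
$\hat F_{x,\sigma}(\psi)=\pm\Lambda e_j$ when it puts the colour $j$ at
$(x,\sigma)$, and $\hat F_{x,\sigma}(\psi)=0$ at all other sites.
\item[(b)] If $\ell=0$, there is $\rho\in R$ such that
$\hat F_{x,\sigma}(\psi)=0$ for $\sigma\ne\rho$, while the vector
$(\hat F_{x,\rho}(\psi))_{x\in X}$ is one of $\pm\Lambda(c_x)_{x\in X}$,
$\pm\Lambda(c'_x)_{x\in X}$.
\end{itemize}
\end{proposition}

\begin{proof}
Choose an integer $b\ge a$ so large that $2^b|\hat f_{x,y}(\ell)|/e_j\ge1$
whenever $\ell$ has colour $j$ in $f_{x,y}$. Each of these quotients is
then $2^r$ for some integer $r$ with $0\le r\le b$. Choose
$q\ge\max(n,2b)$ so large that $2^q/(2|R|)$ and all $2^qP_\ell(\pi)/|R|$
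are integers and that, after repeating the lists, we may assume
\begin{equation}\label{eq:Y}
|Y|=\frac{4^{q-b}}{\theta|R|}.
\end{equation}

For each $\ell\in V$ we label the $2^q$ rows of $W\times W$. If $\ell\ne0$,
each $\ell$-pattern $(\pi,\rho)$ labels $2^qP_\ell(\pi)/|R|$ rows. If
$\ell=0$, each of the symbols $(Y_0,\rho)$ and $(Y_0',\rho)$, $\rho\in R$,
labels $2^q/(2|R|)$ rows.

We shall use the following observation. A union of rows can be partitioned
into blocks of any prescribed sizes $4^r\le2^q$, provided that the sizes
have the right sum. Indeed, order each row by binary expansion, with the
first coordinate least significant, and fill the rows consecutively with
intervals of the prescribed sizes, the largest first. Each size divides
$2^q$ and all earlier sizes, so every interval is a block.

We now choose a block $S_\ell(x,\sigma,y)$ for each $\ell\in V$, each site
$(x,\sigma)$ and each $y\in Y$.

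First let $\ell\ne0$. Fix a site $(x,\sigma)$ and a colour $j$ with
$e_j>0$. If a placement $\pi$ sends $j$ to $x$, there is exactly one $\rho$
for which $(\pi,\rho)$ puts $j$ at $(x,\sigma)$. So the rows whose label
puts $j$ at $(x,\sigma)$ contain $4^qM_{x,j}(P_\ell)/|R|$ cells. By
Proposition \ref{pr:supply}(i) and (\ref{eq:Y}), this number equals
$$
\sum_{y\in Y}4^bE_j(f_{x,y},\ell)/e_j^2.
$$
We partition these rows into blocks $S_\ell(x,\sigma,y)$ of size
$4^b\hat f_{x,y}(\ell)^2/e_j^2$, one for each $y$ such that $\ell$ has
colour $j$ in $f_{x,y}$. At a fixed site, different colours use different
rows.

Next let $\ell=0$. By (\ref{eq:Y}), the rows labelled $(Y_0,\sigma)$
contain $4^q/(2|R|)=4^{b-a}|Y_0|$ cells. We partition them into blocks of
size $4^{b-a}$, one for each $y\in Y_0$, and take that block as
$S_0(x,\sigma,y)$ for every $x$. We do the same for $Y_0'$.

The blocks not yet chosen belong to coefficients $\hat f_{x,y}(\ell)=0$.
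By Proposition \ref{pr:supply}(iii) we can choose them so that, for
$y\in Y_0\cup Y_0'$, the whole system $(S_\ell(x,\sigma,y))_{\ell\in V}$ is
independent of $x$. For other $y$ we choose them arbitrarily.

Let $F_{x,\sigma,y}$ be the function on $V\times Z$ which Lemma
\ref{le:spread} associates to $f_{x,y}$ and these blocks. Identify $Y$ with
a vector space over $\bF_2$, put $E=Z\times Y$, and define
$F_{x,\sigma}(\xi,z,y)=F_{x,\sigma,y}(\xi,z)$. For
$\psi=(\ell,\zeta,\eta)$ we have
\begin{equation}\label{eq:concat}
\hat F_{x,\sigma}(\psi)=\frac1{|Y|}\sum_{y\in Y}(-1)^{\eta\cdot y}
\hat F_{x,\sigma,y}(\ell,\zeta).
\end{equation}
Put $\Lambda=2^{-b-q(2^n-1)}/|Y|$, and consider the label, for this $\ell$,
of the row containing $\zeta_\ell$.

Let $\ell\ne0$. If the label puts a colour $j$ with $e_j>0$ at
$(x,\sigma)$, then exactly one term of (\ref{eq:concat}) is nonzero. By
Lemma \ref{le:spread} and the choice of the block sizes, the value of
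(\ref{eq:concat}) is $\pm\Lambda e_j$. At all other sites every term
vanishes. This proves (a).

Let $\ell=0$ and let the label be $(Y_0,\rho)$. Every term vanishes if
$\sigma\ne\rho$. For $\sigma=\rho$, only the element $y\in Y_0$ whose block
contains $\zeta_0$ can contribute, and it gives $\pm\Lambda c_x$. Both this
$y$ and its system of blocks are independent of $x$. By the last assertion
of Lemma \ref{le:spread}, so is the sign. The label $(Y_0',\rho)$ is
treated in the same way, and (b) follows.
\end{proof}

\begin{proposition}\label{pr:flat}
There is a flat binary collection $A_1,\ldots,A_t$ over $K=\Gamma\times E$.
If $t\ge2$ and $H=Q\times E$, it can be chosen so that
$A_i^H=\lambda C_i$ for all $i$, where $\lambda$ is a power of $2$.
\end{proposition}

\begin{proof}
Choose a representative $\tilde\sigma\in Q$ of each $\sigma\in R$. Every
element of $K$ is uniquely $g\tilde\sigma h$ with $g\in G$, $\sigma\in R$
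and $h\in U$. We define the binary arrays
$$
A_i(g\tilde\sigma h)=F_{(i,g),\sigma}(h).
$$
The subgroup $U$ is central in $K$ and its characters $\psi$ are real. So
the elements $J_\psi=|U|^{-1}\sum_{h\in U}\psi(h)h$ are central idempotents
of the rational group algebra, they are fixed by $*$, and their sum is $1$.
Since $hJ_\psi=\psi(h)J_\psi$, we have
$$
A_iJ_\psi=|U|\sum_{g,\sigma}\hat F_{(i,g),\sigma}(\psi)\,
g\tilde\sigma J_\psi.
$$
Put $\lambda=|U|\Lambda$. To prove flatness it suffices to show that
\begin{equation}\label{eq:local}
\sum_{i=1}^tN(A_iJ_\psi)=\lambda^2wJ_\psi\quad\mbox{for all }\psi.
\end{equation}

In case (b) of Proposition \ref{pr:assemble} we have
$A_iJ_\psi=\pm\lambda C_i\tilde\rho J_\psi$ for all $i$, with a common
sign, or the same with $C'$ in place of $C$. As $C$ and $C'$ are flat of
weight $w$, (\ref{eq:local}) holds.

In case (a), let $z$ be the involution in the factor of $Q$ chosen for
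$\ell$. Then $\psi(z)=-1$, and consequently
\begin{equation}\label{eq:cancel}
(\tau+\tau^{-1})J_\psi=0\quad\mbox{whenever }\tau\in K,\ \tau^2=z.
\end{equation}
The representative of $u_s\rho$ differs from $u_s\tilde\rho$ by an element
of $V$, and this affects only signs. Below, $e,e',e'',e'''$ denote
$e_0,\ldots,e_3$ in some order, and $g,g'\in G$.

If $t\ge2$, all $A_iJ_\psi$ vanish except possibly two, which are
$$
\lambda g(\pm e\pm e'u)\tilde\rho J_\psi\quad\mbox{and}\quad
\lambda g'(\pm e''\pm e'''u)\tilde\rho J_\psi.
$$
As $u^2=z$, (\ref{eq:local}) follows from (\ref{eq:cancel}) and
(\ref{eq:four}). If $t=1$, then
$$
A_1J_\psi=\lambda(\pm e\,g\pm e'g\qi\pm e''g'\qj\pm e'''g'\qk)
\tilde\rho J_\psi.
$$
For two distinct members $\tau_1,\tau_2$ of the list
$g,g\qi,g'\qj,g'\qk$, the quotient $\tau_1\tau_2^{-1}$ has the form
$\qi^{\pm1}$, $g''\qj^{\pm1}$ or $g''\qk^{\pm1}$ with $g''\in G$. All such
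elements have square $z$, because $\qj$ and $\qk$ invert $G$. So the cross
terms of the norm cancel by (\ref{eq:cancel}), and (\ref{eq:local}) holds
again.

Finally let $t\ge2$ and let $\psi$ be trivial. Then we are in case (b), and
$H$-compression maps both $J_\psi$ and $\tilde\rho$ to $1$. Hence
$(A_1^H,\ldots,A_t^H)$ is $\pm\lambda C$ or $\pm\lambda C'$. It remains to
negate all $A_i$, and to interchange $A_1$ and $A_2$, if necessary.
\end{proof}

We can now prove the two main results.

\begin{theorem}\label{thm:main}
Let $t\ge2$ and let $C_1,\ldots,C_t$ be a flat collection of weight $w$
over a finite abelian group $G$. The following are equivalent.
\begin{itemize}
\item[(i)] $w/(t|G|)$ is a power of $2$.
\item[(ii)] There are a finite abelian $2$-group $H$, an integer $s$ and a
flat binary collection $A_1,\ldots,A_t$ over $G\times H$ such that
$A_i^H=2^sC_i$ for all $i$.
\end{itemize}
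In (ii) one can take $H$ of the form $\bZ_4^n\times\bZ_2^k$.
\end{theorem}

\begin{proof}
If (ii) holds, then Theorem \ref{thm:DK} gives $4^sw=t|G||H|$, which
implies (i). Condition (i) is our hypothesis (\ref{eq:kappa}), so the
converse follows from Proposition \ref{pr:flat}.
\end{proof}

\begin{theorem}\label{thm:converse}
Let $t\ge2$ and let $C_1,\ldots,C_t$ be arrays over a finite abelian group
$G$, not all constant. The following are equivalent.
\begin{itemize}
\item[(i)] The $C_i$ are complementary, and their PSD-constant $\beta$ is a
sum of $t$ squares of integers.
\item[(ii)] There are a finite abelian group $H$ of even order and binary
complementary arrays $A_1,\ldots,A_t$ over $G\times H$ such that
$$
A_i^H=\lambda C_i+\mu_iG,\quad i=1,\ldots,t,
$$
for some rational numbers $\lambda>0$ and $\mu_1,\ldots,\mu_t$.
\end{itemize}
The $A_i$ can be taken flat. If the $C_i$ are flat, one can also take
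$\mu_1=\cdots=\mu_t=0$. The condition on $\beta$ holds automatically if the
$C_i$ are flat, if $|G|$ is even, or if $t\ge4$.
\end{theorem}

\begin{proof}
Assume (ii), and let $\beta'$ be the PSD-constant of the $A_i$. By Theorem
\ref{thm:DK}, $\sum_i|\chi(C_i)|^2=\beta'/\lambda^2$ for every nontrivial
character $\chi$ of $G$. So the $C_i$ are complementary with
$\beta=\beta'/\lambda^2$. A character of $G\times H$ of order $2$ exhibits
$\beta'$ as a sum of $t$ squares. Thus the integer $\beta$ is a sum of $t$
rational squares. It is then a sum of $t$ integer squares, by the
Davenport--Cassels lemma for $t=2,3$ and by Lagrange's theorem for $t\ge4$.

Assume (i). Write $v=|G|$ and $\beta=\sum_is_i^2$, and let $r_i$ be the sum
of the entries of $C_i$. If the $C_i$ are flat, we take $s_i=r_i$. Since
some $C_i$ is not constant, $\beta>0$. The array $B_i=vC_i+(s_i-r_i)G$ has
value $vs_i$ at the trivial character and $v\chi(C_i)$ at every other
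character $\chi$. So the $B_i$ are flat of weight $w=v^2\beta$.

Let $H_0$ be cyclic of order $2tvw$, and regard the $tvB_i$ as elements of
$\bZ[G\times H_0]$. They are flat of weight
$t^2v^2w=t|G\times H_0|/2$. By Theorem \ref{thm:main} there are an abelian
$2$-group $H_1$ and a flat binary collection over $G\times H_0\times H_1$
whose $H_1$-compressions are $2^stvB_i$. This gives (ii) with
$H=H_0\times H_1$, and $\mu_i=0$ whenever $s_i=r_i$.

The last assertion follows by using, respectively, the trivial character,
a character of order $2$, and Lagrange's theorem.
\end{proof}

\section{Applications}

\subsection{Periodic Golay pairs over abelian groups}

\begin{corollary}\label{cor:pairs}
Let $G$ be a finite abelian group.
\begin{itemize}
\item[(a)] There is a periodic Golay pair over $G\times H$ for some finite
abelian $2$-group $H$ if and only if $|G|$ is a sum of two squares.
\item[(b)] For each $t\ge3$ there is a flat collection of $t$ binary arrays
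over $G\times H$ for some finite abelian $2$-group $H$.
\end{itemize}
\end{corollary}

\begin{proof}
If a pair exists, the trivial character shows that $2|G||H|$ is a sum of
two squares, and hence so is $|G|$. Conversely, suppose that $t|G|$ or
$2t|G|$ equals $s_1^2+\cdots+s_t^2$. Then Theorem \ref{thm:main} applies to
the elements $C_i=s_i\cdot1$ of $\bZ[G]$. Such a representation exists for
$t=2$ when $|G|$ is a sum of two squares. It always exists for $t\ge3$,
since an integer and its double cannot both have the form $4^a(8b+7)$.
\end{proof}

\subsection{Hadamard difference sets}

\begin{theorem}\label{thm:hds}
Let $m$ be an odd positive integer and $G$ any abelian group of order
$m^2$. For all sufficiently large $s$ there is a difference set with
parameters
$$
(4u^2,\;2u^2-u,\;u^2-u),\quad u=2^sm,
$$
in a group of the form $(G\rtimes Q_8^n)\times\bZ_2^k$.
\end{theorem}

\begin{proof}
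Take $t=1$ and $C_1=m\cdot1\in\bZ[G]$, so that (\ref{eq:kappa}) holds.
Proposition \ref{pr:flat} gives a binary array $A$ with $N(A)=|K|$ over a
group $K$ of the stated form. The sum of the entries of $A$ has square
$|K|$. After negating $A$ if necessary, this sum is $2u$, where $|K|=4u^2$
and $u=2^sm$ for some $s$. Write $A=K-2D$ with $D\subseteq K$. Then
$|D|=2u^2-u$, and expanding $N(A)=4u^2$ gives
$$
N(D)=u^2+(u^2-u)K.
$$
So $D$ is a difference set with the required parameters. Multiplying $A$ by
the flat binary array with entries $(-1,1,1,1)$ over a new direct factor
$\bZ_2^2$ replaces $s$ by $s+1$.
\end{proof}

\subsection{Periodic Golay pairs over cyclic groups}

Two binary sequences of length $v$, viewed as polynomials $C$ and $D$, form
a {\em negaperiodic Golay pair} if $|C(\zeta)|^2+|D(\zeta)|^2=2v$ whenever
$\zeta^v=-1$. Turyn's multiplication was extended in \cite{DK72} to the
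product of an aperiodic Golay pair and a periodic one. In the next theorem
neither factor has to be aperiodic. The proof combines a product of Turyn's
type with the splitting of a sequence into its periodic and negaperiodic
parts, cf.\ \cite[Theorem C.1]{WP}.

\begin{theorem}\label{thm:cyclic}
Let $m$ be odd and coprime to $v$. Suppose that there are periodic Golay
pairs of lengths $2m$ and $v$, and a negaperiodic Golay pair of length $v$.
Then there is a periodic Golay pair of length $4mv$.
\end{theorem}

\begin{proof}
Let $y$ have order $4v$ and put $z=y^{2v}$. The group
$K=\bZ_m\times\langle y\rangle$ is cyclic of order $4mv$, and its subgroup
$L=\bZ_m\times\langle z\rangle$ is cyclic of order $2m$. Let $(A,B)$ be a
periodic Golay pair over $L$, and put $A_\pm=A(1\pm z)/2$ and
$B_\pm=B(1\pm z)/2$. At each element of $L$, one of $A_+,A_-$ is $\pm1$ and
the other is $0$. The same holds for $B_+,B_-$.

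Let $(C_+,D_+)$ be the periodic pair and $(C_-,D_-)$ the negaperiodic pair
of length $v$, both evaluated at $y^2$. Define
$$
S=\sum_{\epsilon=\pm}(A_\epsilon C_\epsilon+yB_\epsilon D_\epsilon),
\qquad
T=\sum_{\epsilon=\pm}(B_\epsilon^*C_\epsilon-yA_\epsilon^*D_\epsilon).
$$
The elements $y^j$, $0\le j<2v$, represent the cosets of $L$ in $K$, so $S$
and $T$ are binary. Let $\chi$ be a character of $K$ and let $\epsilon$ be
the sign of $\chi(z)=\chi(y^2)^v$. Only the terms with this index survive
in $\chi(S)$ and $\chi(T)$. The cross terms in $|\chi(S)|^2+|\chi(T)|^2$
cancel, and this sum equals
$$
\left(|\chi(A)|^2+|\chi(B)|^2\right)
\left(|\chi(C_\epsilon)|^2+|\chi(D_\epsilon)|^2\right)=4m\cdot2v=2|K|.
$$
Hence $(S,T)$ is a periodic Golay pair.
\end{proof}

Negaperiodic Golay pairs exist in length $q+1$ for every odd prime power
$q$, and in length $(q+1)/2$ if $q\equiv3\pmod4$, see \cite{BD}. This
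covers $v=34,72,74,82,90$. Periodic Golay pairs exist in these lengths and
in length $58$ \cite{DK,DKnew,LKB}. Taking $(m,v)=(29,34)$, $(17,72)$,
$(17,74)$, $(17,82)$ and $(17,90)$, we obtain periodic Golay pairs of
lengths
$$
3944,\quad4896,\quad5032,\quad5576,\quad6120.
$$
By \cite[Proposition 3]{DK72}, each of them may be multiplied by any number
$2^a10^b26^c$. All these lengths have two distinct prime divisors outside
$\{2,5,13\}$. We know of no earlier periodic Golay length with this
property.

\end{document}
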